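\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Ec{\mathcal{E}}
\newcommand\Kc{\mathcal{K}}
\newcommand\Tc{\mathcal{T}}
\newcommand\Uc{\mathcal{U}}
\newcommand\Vc{\mathcal{V}}
\newcommand\Xc{\mathcal{X}}
\newcommand\dd{\mathrm{d}}
\newcommand\eps{\varepsilon}
\newcommand\vt{\vartheta}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sgn}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Through the vacuum for the Schr\"odinger-Langevin equation]{Through the vacuum for the Schr\"odinger-Langevin equation: phase slips, branching and spontaneous decay}
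\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Schr\"odinger-Langevin equation on the circle, for solutions which are allowed to vanish. The friction term involves the phase of the solution, and the available well-posedness results stop at the first zero. We show that the flow extends uniquely and continuously across transversal zeros, where the winding number jumps. Transversality cannot be dropped: a smooth datum with simple zeros, $k$ of them tangential, generates exactly $2^k$ solutions which leave the vacuum at once. Uniqueness can also fail in finite time for data with positive density. For $\lambda\geq0$ we then describe the solutions issued from the dark soliton. It may persist forever, or decay spontaneously, at any time, towards either of two plane waves. Just above its energy, an open set of data yields global solutions which cross the vacuum exactly once.
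\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/2\pi\Z$, $\lambda\in\R$ and $\mu>0$. This paper deals with the Schr\"odinger-Langevin equation
\begin{equation}\label{SL}
i\partial_t\psi+\Delta\psi=\lambda\psi\log|\psi|^2+\frac{\mu}{2i}\psi\log\Big(\frac{\psi}{\overline\psi}\Big),\qquad x\in\T .
\end{equation}
The last term is $\mu S\psi$, where $S$ is an argument of $\psi$. It was proposed by Kostin \cite{Ko} as a model of friction in quantum mechanics, see also Nassar \cite{Na}. In Madelung variables, \eqref{SL} is the isothermal quantum Euler system with linear damping.

Chauleur and Faou \cite{CF} proved that, for $\lambda>-\frac12$, the constant solutions are asymptotically stable in $H^s(\T^d)$, $s>d/2$. Local solutions with positive density were constructed for a related model in \cite{JMR}. Global ones are obtained in \cite{AMZ,Zh}, under assumptions which keep the density away from zero. On $\R^d$, the long-time behavior is described in \cite{C1}, assuming global existence. For the fluid systems, weak and dissipative solutions are studied in \cite{AM,C2}, without uniqueness. To our knowledge, no well-posedness result for \eqref{SL} goes beyond the first time at which $\psi$ vanishes. The phase is then undefined, and it is not clear whether the equation determines what happens next. The question is also present in the physics literature: in \cite{KG}, excited states are found to be stationary or to decay according to the convention used for the phase at their nodes.

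We answer this question for simple zeros. The answer depends on whether the zero is transversal as a zero of the map $(t,x)\mapsto\psi$. At a transversal zero the solution has one and only one continuation, even if arbitrary bounded jumps of the phase are allowed. This continuation depends continuously on the data, and its winding number changes by one unit: a \emph{phase slip} has occurred. At a tangential zero the equation is ill-posed, and we count exactly the solutions which leave the vacuum at once. We then draw the global consequences. In particular the dark soliton, which is the state of least energy containing vacuum, can decay with no perturbation at all.

The mechanism is as follows. When the curve $x\mapsto\psi(t,x)$ passes at a small signed distance $y$ from the origin, its argument changes by about $-\pi\sgn y$, however small $y$ is. The friction term then has a corner whose strength does not depend on $|y|$. The Schr\"odinger flow responds to this corner by a displacement of order $\mu t^{3/2}\sgn y$, which has the same sign as $y$. So the zero behaves like a relay with positive feedback, as in the theory of discontinuous differential equations \cite{Fi}.

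This non-uniqueness differs from the known ones in quantum hydrodynamics, which come from convex integration \cite{DFM} or from changing the wave function attached to a given fluid state \cite{MS}. Here the wave function is continuous in time with values in $H^1$, and the branching is caused by friction: for $\mu=0$ solutions are unique \cite{CH}, and zeros only limit their regularity \cite{ChFe}.

Section 2 introduces the notion of solution and states Theorems \ref{th1}, \ref{th2} and \ref{th3}. They are proved in Sections 3, 4 and 5 respectively.

\section{Functional setting and main results}

We denote by $\langle f\rangle$ the average of $f$ on $\T$, by $f_k$ its Fourier coefficients, and we set $\|f\|=\langle|f|^2\rangle^{1/2}$, $\delta_yf=f(\cdot+y)-f$, and
\[
\|f\|_A=\sum_{k\in\Z}|f_k|,\qquad [f]_\sigma=\|f\|+\sup_{0<|y|\leq1}|y|^{-\sigma}\|\delta_yf\| .
\]
These three norms are preserved by $e^{it\Delta}$. The norm $[f]_\sigma$ controls the $H^{\sigma'}$ norm for $\sigma'<\sigma\leq1$, and $[f]_1$ is equivalent to the $H^1$ norm. A dyadic decomposition gives
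\begin{equation}\label{interp}
\|f\|_\infty\leq\|f\|_A\lesssim\|f\|^{1-\frac1{2\sigma}}[f]_\sigma^{\frac1{2\sigma}},\qquad \tfrac12<\sigma\leq1 .
\end{equation}
The function $g(z)=z\log|z|^2$ satisfies
\begin{equation}\label{glip}
|g(z)-g(w)|\lesssim|z-w|\big(1+\big|\log\max(|z|,|w|)\big|\big),
\end{equation}
as well as the inequality of Cazenave and Haraux \cite{CH},
\begin{equation}\label{CH}
\big|\Im\big((g(z)-g(w))\overline{(z-w)}\big)\big|\leq2|z-w|^2 .
\end{equation}

\begin{definition}\label{def}
A \emph{solution} on an interval $I$ is a nonzero function $\psi\in C(I;H^1(\T))$ for which there are real functions $V\in L^\infty_{\rm loc}(I;L^\infty(\T))$ and $m\in L^\infty_{\rm loc}(I)$ such that
\begin{equation}\label{eq}
i\partial_t\psi+\partial_x^2\psi=\lambda g(\psi)+\mu V\psi
\end{equation}
in the sense of distributions, and such that for almost every $t$,
\begin{equation}\label{phase}
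\partial_xV=\Im\frac{\partial_x\psi}{\psi}-m\quad\text{on }\{x:\psi(t,x)\neq0\},\qquad\langle V|\psi|^2\rangle=0 .
\end{equation}
\end{definition}

Nothing is imposed on the jumps of $V$ at the zeros of $\psi$. Uniqueness always refers to $\psi$, in this class.

We say that $f\in H^1(\T)$ is \emph{free of vacuum} if it has no zero. Then $f=|f|e^{iS}$ with $S$ continuous on $\R$, and \eqref{phase} forces $m$ to be the winding number of $f$ and $V$ to be
\[
V[f]=S-mx-\frac{\langle(S-mx)|f|^2\rangle}{\|f\|^2}.
\]
We write $N(f)=\lambda g(f)+\mu V[f]f$. If $m=0$ and $V=S-c(t)$, then $e^{i\theta(t)}\psi$ solves \eqref{SL} as soon as $\dot\theta+\mu\theta=-\mu c$. So we recover the equation of \cite{CF}, with Kostin's normalization of the phase. If $m\neq0$, the phase is not periodic and subtracting $mx$ is needed. We shall see in \eqref{fluid} that the result is still the damped quantum Euler system, in a moving frame.

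For $s\geq1$, the map $N$ is smooth and tame on the open set of functions of $H^s$ which are free of vacuum. Hence \eqref{eq} is locally well-posed on this set, and the solution can be continued in $H^s$ as long as $\|\psi\|_{H^1}+\|1/\psi\|_\infty$ stays bounded. We call these solutions \emph{classical}. For every solution, $\|\psi(t)\|$ is constant, and $k\psi e^{-i\lambda t\log k^2}$ is again a solution for $k>0$. The function $\overline\psi(-t)$ is a solution with $\mu$ replaced by $-\mu$.

Let $x_j$ be a simple zero of $f\in C^2(\T)$. We set
\[
a_j=f'(x_j)\neq0,\qquad\kappa_j=\Re\frac{f''(x_j)}{a_j}.
\]
The zero is \emph{transversal} if $\kappa_j\neq0$, and \emph{tangential} otherwise. Since $\partial_t\psi=i\partial_x^2\psi$ at a zero, $\kappa_j|a_j|^2$ is the Jacobian of $(x,t)\mapsto\psi$.

Our first theorem describes the branching.

\begin{theorem}\label{th1}
Let $\lambda\in\R$ and $\mu>0$.
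\begin{itemize}
\item[(i)] Let $\psi_0\in H^4(\T)$ have only simple zeros, exactly $k$ of which are tangential. For $T>0$ small, there are exactly $2^k$ solutions on $[0,T]$ with $\psi(0)=\psi_0$ which are free of vacuum on $(0,T]$. They are bounded in $H^2$, and they are labelled by the choice of signs in
\[
\Im\frac{\psi(t,x_j)}{a_j}=\pm\frac{\sqrt{2\pi}}{3}\,\mu\,t^{3/2}+O(t^{8/5}),\qquad x_j\text{ tangential}.
\]
\item[(ii)] There is a datum in $H^2(\T)$, free of vacuum and with winding number $0$, whose classical solution reaches the state
\[
\psi_*(x)=\cos x+\mu(1+i)|\cos x|^3
\]
at a finite time $t_*>0$. It then has exactly four continuations which are free of vacuum just after $t_*$. Two of them have winding number $0$.
\end{itemize}
\end{theorem}

The second theorem shows that transversal zeros are harmless. For $s>\frac52$, let $\Tc_s$ be the set of functions of $H^s(\T)$ whose zeros, if any, are all simple and transversal. It is open and dense in $H^s$.

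\begin{theorem}\label{th2}
Let $\lambda\in\R$, $\mu>0$, $\frac52<s<\frac{11}4$ and $\psi_0\in\Tc_s$. There are $T>0$ and a neighborhood $\Uc$ of $\psi_0$ in $H^s$ such that each $f\in\Uc$ generates a unique solution on $[0,T]$ and on $[-T,0]$. This solution belongs to $C([-T,T];\Tc_s)$ and depends continuously on $f$ in this space. It has one zero in $[-T,T]\times\T$ near each point $(0,x_j)$, where $x_j$ is a zero of $\psi_0$, and no other. This zero changes the winding number by $-\sgn\kappa_j$.
\end{theorem}

For the global dynamics we assume $\lambda\geq0$ and, by scaling, $\|\psi\|=1$. We set $F(\rho)=\rho\log\rho-\rho+1\geq0$ and
\[
b=\langle\Im(\overline\psi\partial_x\psi)\rangle,\qquad \Ec(\psi)=\|\partial_x\psi-ib\psi\|^2+\lambda\langle F(|\psi|^2)\rangle .
\]
This is the Galilean invariant energy. Let
\begin{equation}\label{Estar}
E_*=\min\big\{\langle r_x^2+\lambda F(r^2)\rangle\ :\ r\in H^1_0(0,2\pi),\ r\geq0,\ \|r\|=1\big\}>0 .
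\end{equation}
As recalled in Section \ref{secD}, the minimizer $\varphi$ is unique, and it extends to an antiperiodic solution of $-\varphi''+\lambda g(\varphi)=\omega\varphi$ on $\R$. The \emph{dark soliton} $D(x)=e^{ix/2}\varphi(x)$ is periodic, has energy $E_*$, and generates the travelling wave
\begin{equation}\label{wave}
e^{-i(\omega-1/4)t}D(x-t),
\end{equation}
which is a solution with $V=0$ and $m=\frac12$. We say that a solution \emph{relaxes to} $e^{imx}$ if $\inf_\theta\|\psi(t)-e^{i\theta}e^{imx}\|_{H^1}$ decays exponentially.

\begin{theorem}\label{th3}
Let $\lambda\geq0$ and $\mu>0$, and consider data with $\|\psi_0\|=1$.
\begin{itemize}
\item[(i)] If $\Ec(\psi_0)<E_*$, the solution is unique, global and free of vacuum. It relaxes to the plane wave which has the winding number of $\psi_0$.
\item[(ii)] The solutions on $[0,\infty)$ with $\psi(0)=D$ and $\Ec(\psi(t))\leq E_*$ are exactly the wave \eqref{wave} and a family $\psi^{t_0,m}$, indexed by $t_0\geq0$ and $m\in\{0,1\}$. The solution $\psi^{t_0,m}$ equals \eqref{wave} for $t\leq t_0$, is free of vacuum for $t>t_0$, and relaxes to $e^{imx}$.
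\item[(iii)] Let $\frac52<s<\frac{11}4$ and $\eps>0$. There is a nonempty open subset of the unit $L^2$ sphere of $H^s$, made of data free of vacuum with winding number $0$ and $\Ec<E_*+\eps$, with the following property. The solution is unique and global, vanishes at exactly one point of $[0,\infty)\times\T$, and relaxes to $e^{ix}$.
\end{itemize}
\end{theorem}

Some comments are in order.
\begin{itemize}
\item Theorems \ref{th1} and \ref{th2} give a sharp criterion. For a smooth datum with simple zeros, the solution is locally unique if and only if all the zeros are transversal.
\item The two continuations with winding number $0$ in Theorem \ref{th1}(ii) solve \eqref{SL} itself for $t\neq t_*$, up to a factor $e^{i\theta(t)}$. So the non-uniqueness does not come from the way we treat nonzero winding numbers. Taking solutions which depend on one variable, it holds on $\T^d$ for every $d$.
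\item As $\tau\downarrow0$, the data $\psi^{0,m}(\tau)$, $m=0,1$, are free of vacuum and both tend to $D$ in $H^1$, while their solutions have different limits. Hence the classical flow has no continuous extension to the energy space.
\item The open set in Theorem \ref{th3}(iii) contains smooth data. So classical solutions do break down in finite time, and the threshold $E_*$ is sharp. Part (i) is an energy argument of a familiar kind, compare \cite{AMZ,Zh}; we include it because (ii) and (iii) rely on it.
\item We do not prove global existence for arbitrary data. Multiple zeros, the possible accumulation of phase slips, and vortices in dimension $d\geq2$ are not covered.
\end{itemize}

\section{Branching at a zero}

In this section $\mu$ may have either sign, as we shall reverse time. We fix $\psi_0\in H^s$, $s>\frac52$, whose zeros $x_1,\dots,x_n$ are simple. If $d(x)$ is the distance from $x$ to these zeros, then $|\psi_0|\asymp d$. For $R>0$ we introduce the layers
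\[
L_j(t)=\{x:|x-x_j|\leq Rt\}.
\]
The time $t$ is always small, and $\ell=\log(1/t)$.

\subsection{A priori bounds}
Let $f\in H^1$, and let $V\in L^\infty$ and $m$ be related to $f$ by \eqref{phase}. The function $Vf$ is continuous and vanishes on the zeros of $f$. Elsewhere its derivative is $Vf'+(\Im(f'/f)-m)f$. Hence
\begin{equation}\label{Vf}
\|Vf\|_{H^1}\lesssim(1+\|V\|_\infty+|m|)\|f\|_{H^1}.
\end{equation}
By \eqref{glip}, $g$ is H\"older continuous of order $9/10$ on bounded sets. Therefore
\begin{equation}\label{Nbound}
[\lambda g(f)+\mu Vf]_{9/10}\leq C(\|f\|_{H^1},\|V\|_\infty,|m|).
\end{equation}
We also record that, where $f\neq0$,
\begin{equation}\label{dN}
\partial_x\big(\lambda g(f)+\mu Vf\big)=q_1f'+q_2\overline{f'}-\mu mf,
\end{equation}
with
\[
q_1=\lambda\log|f|^2+\mu V+\lambda+\frac{\mu}{2i},\qquad q_2=\Big(\lambda-\frac\mu{2i}\Big)\frac{f}{\overline f}.
\]

\begin{lemma}\label{apriori}
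There is $\nu=\nu(s)>0$ such that every solution on $[0,T]$ with $\psi(0)=\psi_0$ satisfies
\[
\|\psi(t)-\psi_0\|_\infty\lesssim t,\qquad\|\partial_x(\psi(t)-\psi_0)\|\lesssim t^{1/2},
\]
and, for every $R$,
\begin{equation}\label{crude}
\Im\frac{\psi(t,x)}{a_j}=\kappa_jt+O(t^{1+\nu}),\qquad x\in L_j(t).
\end{equation}
The constants may depend on the solution and on $R$.
\end{lemma}

\begin{proof}
Let $G=\psi_0''-\lambda g(\psi)-\mu V\psi$. Duhamel's formula reads
\[
\psi(t)=\psi_0+i\int_0^te^{i(t-t')\Delta}G(t')\,\dd t' .
\]
By \eqref{Nbound}, $G(t')$ is bounded in $H^\sigma$ for some $\sigma>\frac12$. This gives the first bound, and also $\|e^{i\tau\Delta}G-G\|_\infty\lesssim\tau^\nu$ for some small $\nu>0$. In $L_j(t)$ and for $t'\leq t$ we have $|\psi(t')|\lesssim t$, so $G(t')=\psi_0''(x_j)+O(t^\nu)$. As $\Im(\psi_0/a_j)=O(t^2)$ there, \eqref{crude} follows.

Next we apply $\delta_y$ to \eqref{eq}. By \eqref{CH} and \eqref{Vf}, $\frac{\dd}{\dd t}\|\delta_y\psi\|^2\leq Cy^2$. Letting $y\to0$ gives $\|\partial_x\psi(t)\|^2\leq\|\psi_0'\|^2+Ct$. Hence
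\[
\|\partial_x(\psi(t)-\psi_0)\|^2=\|\partial_x\psi(t)\|^2-\|\psi_0'\|^2+2\Re\big\langle(\psi(t)-\psi_0)\overline{\psi_0''}\big\rangle\lesssim t.\qedhere
\]
\end{proof}

\subsection{Freezing the nonlinearity}
At a simple zero, the one-sided limits of an argument of $\psi_0$ differ by an odd multiple of $\pi$. For $\vt\in(2\Z+1)^n$, let $S_\vt$ be an argument of $\psi_0$ on $\R$ which is continuous away from the zeros and jumps by $\pi\vt_j$ at each point of $x_j+2\pi\Z$. There is an integer $m_\vt$ such that $S_\vt-m_\vt x$ is periodic. Let $V_\vt$ be this periodic function, normalized by a constant so that $\langle V_\vt|\psi_0|^2\rangle=0$. We set
\[
N_\vt=\lambda g(\psi_0)+\mu V_\vt\psi_0,\qquad\Psi_\vt(t)=\psi_0+i\int_0^te^{i\tau\Delta}(\psi_0''-N_\vt)\,\dd\tau .
\]
Note that $N_\vt\in H^1$. As in Lemma \ref{apriori}, $\Psi_\vt$ satisfies $\|\Psi_\vt(t)-\psi_0\|_\infty\lesssim t$ and \eqref{crude}.

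Suppose that $f$ is free of vacuum and $\|f-\psi_0\|_\infty\leq\Lambda t$. We take $R$ so large that $\Lambda t\leq|\psi_0|/10$ outside the layers. There is then exactly one $\vt$ such that $S_\vt+\Arg(f/\psi_0)$, defined outside the layers, extends to a continuous argument $S_f$ of $f$. We call it the \emph{type} of $f$. It does not change if $R$ is increased, and the winding number of $f$ is $m_\vt$. Across $L_j(t)$, the curve $f/a_j$ goes from near the negative real axis to near the positive one. Thus
\begin{equation}\label{sign}
\text{if }\Im\frac f{a_j}\text{ does not vanish in }L_j(t),\text{ then }\vt_j=-\sgn\Im\frac f{a_j}.
\end{equation}

The nonlinearity of $f$ is close to $N_\vt$, however small $\min|f|$ may be.

\begin{lemma}\label{freeze}
Fix $\Lambda$ and $\vt$. If $f$ is free of vacuum, of type $\vt$, and
\[
\|f-\psi_0\|_\infty\leq\Lambda t,\qquad\|f'-\psi_0'\|\leq t^{1/3},\qquad\|V[f]\|_\infty\leq\Lambda,
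\]
then $\|N(f)-N_\vt\|_A\lesssim t^{2/3}\ell$.
\end{lemma}

\begin{proof}
Let $G=N(f)-N_\vt$. Let $\eta$ be a cutoff equal to $1$ on the layers, supported where $d\leq2Rt$, with $0\leq\eta\leq1$ and $|\eta'|\lesssim1/t$.

On the support of $\eta$ we have $|f|+|\psi_0|\lesssim t$, so $|G|\lesssim t\ell$ and $\|\eta G\|\lesssim t^{3/2}\ell$. Moreover, by \eqref{Nbound},
\[
\|\delta_y(\eta G)\|\lesssim\|\delta_yG\|+t\ell\,\|\delta_y\eta\|\lesssim|y|^{9/10}.
\]
Then \eqref{interp} gives $\|\eta G\|_A\lesssim(t^{3/2}\ell)^{4/9}\leq t^{2/3}\ell$.

Outside the layers, $V[f]=V_\vt+\Arg(f/\psi_0)-c$ for a constant $c$, and $\Arg(f/\psi_0)=O(t/d)$. The normalizations of $V[f]$ and $V_\vt$ give $c=O(t)$. So, outside the layers, $\log|f|^2$, $V[f]$ and $f/\overline f$ differ by $O(t/d)$ from $\log|\psi_0|^2$, $V_\vt$ and $\psi_0/\overline{\psi_0}$. Using \eqref{dN}, we get there
\[
|G|\lesssim t\ell,\qquad|G'|\lesssim\ell\,|f'-\psi_0'|+\frac td .
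\]
The $L^2$ norm of $t/d$ outside the layers is $O(t^{1/2})$. Hence $\|(1-\eta)G\|\lesssim t\ell$ and $\|(1-\eta)G\|_{H^1}\lesssim t^{1/3}\ell$. We conclude by \eqref{interp} with $\sigma=1$.
\end{proof}

Let $\psi$ be a solution with $\psi(0)=\psi_0$ which is free of vacuum for small $t>0$. By Lemma \ref{apriori}, the type of $\psi(t)$ is defined for small $t$. It is constant by continuity, and we call it the type of $\psi$. If it equals $\vt$, then
\[
\psi(t)-\Psi_\vt(t)=-i\int_0^te^{i(t-t')\Delta}\big(N(\psi(t'))-N_\vt\big)\,\dd t',
\]
and Lemmas \ref{apriori} and \ref{freeze} yield
\begin{equation}\label{close}
\|\psi(t)-\Psi_\vt(t)\|_\infty\lesssim t^{5/3}\ell .
\end{equation}

\subsection{Solutions of a given type}
We say that $\vt\in\{\pm1\}^n$ is \emph{admissible} if there is $c>0$ such that, for every $R$ and for $t$ small,
\begin{equation}\label{adm}
-\vt_j\Im\frac{\Psi_\vt(t,x)}{a_j}\geq c\,t^{3/2},\qquad x\in L_j(t),\quad 1\leq j\leq n .
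\end{equation}

\begin{proposition}\label{construct}
Let $\vt$ be admissible. For $T$ small, there is exactly one solution on $[0,T]$ with $\psi(0)=\psi_0$ which is free of vacuum on $(0,T]$ and has type $\vt$. It is bounded in $H^2$ and satisfies $|\psi(t,x)|\gtrsim t^{3/2}$.
\end{proposition}

\begin{proof}
Let $B_t$ be the set of $f\in H^1$ such that
\[
\|f-\Psi_\vt(t)\|_\infty\leq t^{8/5},\qquad\|f'-\psi_0'\|\leq t^{1/3},
\]
and let $\Kc$ be the set of $\psi\in C([0,T];L^2)$ with $\psi(t)\in B_t$ for all $t$. It is closed, and it contains $\Psi_\vt$ if $T$ is small.

Let $f\in B_t$ with $t>0$. Then $\|f-\psi_0\|_\infty\leq\Lambda t$ for a fixed $\Lambda$, which determines $R$. Since $\frac85>\frac32$, \eqref{adm} and \eqref{sign} show that $|f|\gtrsim t^{3/2}$ and that $f$ has type $\vt$. In $L_j(t)$, $f/a_j$ stays in a half-plane, so $S_f$ takes its values between $S_\vt(x_j-)$ and $S_\vt(x_j+)$. Outside the layers, $|S_f-S_\vt|\leq\pi/8$. In particular $V[f]$ is uniformly bounded, and \eqref{dN} gives $\|N(f)\|_{H^1}\lesssim\ell$.

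It also follows that, if $f_1\in B_{t_1}$ and $f_2\in B_{t_2}$ with $0<t_1,t_2\leq T$, then $|S_{f_1}-S_{f_2}|\leq5\pi/4$. As $5\pi/4<2\pi$, this implies
\[
|f_1|\,|S_{f_1}-S_{f_2}|\lesssim|f_1-f_2| .
\]
The normalizing constants in $V[f_1]$ and $V[f_2]$ then differ by $O(\|f_1-f_2\|)$, and we obtain
\begin{equation}\label{Vlip}
\|V[f_1]f_1-V[f_2]f_2\|\lesssim\|f_1-f_2\| .
\end{equation}

Consider on $\Kc$ the map
\[
\Phi(\psi)(t)=e^{it\Delta}\psi_0-i\int_0^te^{i(t-t')\Delta}N(\psi(t'))\,\dd t' .
\]
It takes its values in $C([0,T];H^1)$. By Lemma \ref{freeze} and the bound on $\|N(f)\|_{H^1}$,
\[
\|\Phi(\psi)(t)-\Psi_\vt(t)\|_\infty\lesssim t^{5/3}\ell,\qquad\|\partial_x(\Phi(\psi)(t)-\psi_0)\|\lesssim t^{1/2}+t\ell .
\]
So $\Phi(\Kc)\subset\Kc$ for $T$ small. By \eqref{glip} and \eqref{Vlip}, $N$ is Lipschitz on $B_t$ for the $L^2$ norm, with constant $O(\ell)$. This constant is integrable in time, so $\Phi$ is a contraction for $T$ small. Its fixed point is the desired solution.

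Any other solution of type $\vt$ belongs to $\Kc$ on a shorter interval, by Lemma \ref{apriori} and \eqref{close}. It coincides with the fixed point on this interval, and afterwards by classical uniqueness.

Finally, \eqref{CH}, \eqref{Vlip} and Gronwall's lemma give
\[
\|\psi(t+h)-\psi(t)\|\lesssim\|\psi(h)-\psi_0\|\lesssim h .
\]
So $\partial_t\psi$ is bounded in $L^2$, and $\partial_x^2\psi$ too by the equation.
\end{proof}

The proof shows that $T$ and all the constants can be chosen uniformly when $\psi_0$ varies in a small $H^s$ neighborhood, provided the zeros are the same and \eqref{adm} holds uniformly.

\begin{corollary}\label{unique}
If $\psi_0\in\Tc_s$, any two solutions with datum $\psi_0$ coincide for small $t\geq0$.
\end{corollary}

\begin{proof}
By Lemma \ref{apriori} and \eqref{sign}, every solution is free of vacuum for small $t>0$ and has type $\vt_j=-\sgn\kappa_j$. This type is admissible because $\Psi_\vt$ satisfies \eqref{crude}. We conclude by Proposition \ref{construct}.
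\end{proof}

\subsection{The $t^{3/2}$ law}
We now expand $\Psi_\vt$ one order further. Let
\[
h_1(x)=\sum_{k\geq1}\frac{\cos kx}{k^2},\qquad h_2(x)=\sum_{k\geq1}\frac{\sin kx}{k^2}.
\]
These functions are smooth away from $0$. Near $0$ they equal $-\frac\pi2|x|$ and $-x\log|x|$, up to smooth functions. Let $\Xc\subset H^1$ be the sum of $H^2$ and of the span of the $h_1(\cdot-x_j)$ and $h_2(\cdot-x_j)$. For $G\in\Xc$, let $\gamma_j(G)$ be $-\pi$ times the coefficient of $h_1(\cdot-x_j)$. When $G$ is piecewise $H^2$, this is the jump of $G'$ at $x_j$.

\begin{lemma}\label{law}
Assume that $\psi_0''\in\Xc$, and set $\beta_j=\Re\big((1+i)\gamma_j(\psi_0'')/a_j\big)$. For $x\in L_j(t)$,
\begin{equation}\label{expansion}
\Im\frac{\Psi_\vt(t,x)}{a_j}=\kappa_jt+\frac{\sqrt2}{3\sqrt\pi}\,(\beta_j-\mu\pi\vt_j)\,t^{3/2}+O(t^{7/4}).
\end{equation}
\end{lemma}

\begin{proof}
We first show that for $G\in\Xc$, $0<\tau\leq t$ and $x\in L_j(t)$,
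\begin{equation}\label{riemann}
e^{i\tau\Delta}G(x)=G(x_j)+\gamma_j(G)\sqrt{i\tau/\pi}+O(t^{3/4}).
\end{equation}
This is the classical square root behavior of Riemann's function at the origin, see \cite{Du}; we give the short argument. We have $G(x)-G(x_j)=O(t\ell)$. If $G\in H^2$, then by Cauchy-Schwarz
\[
|e^{i\tau\Delta}G-G|\leq\sum_k|G_k|\min(2,\tau k^2)\lesssim\tau^{3/4}.
\]
For $h_1$ and $h_2$, set $c(k)=(1-e^{-ik^2\tau})/k^2$, so that
\[
(e^{i\tau\Delta}-1)h_1(\xi)=-\sum_{k\geq1}c(k)\cos k\xi,\qquad(e^{i\tau\Delta}-1)h_2(\xi)=-\sum_{k\geq1}c(k)\sin k\xi .
\]
We have $|c(k)|\lesssim\min(\tau,k^{-2})$ and $|c'(k)|\lesssim\min(\tau^2k,\tau/k)$. So the range $k>1/\tau$ contributes $O(\tau)$, and the variation of $c$ on $[0,1/\tau]$ is $O(\tau\log\frac1\tau)$. If $\xi$ stays away from $2\pi\Z$, both sums are $O(t\ell)$ by summation by parts. If $|\xi|\leq Rt$, replacing $\xi$ by $0$ costs $\sum_k|c(k)|\min(2,Rkt)=O(t\ell)$, and
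\[
\sum_{k\geq1}c(k)=\int_0^\infty c(k)\,\dd k+O(t\ell)=\sqrt{i\pi\tau}+O(t\ell).
\]
This proves \eqref{riemann}.

Next we check that $N_\vt\in\Xc$. Put $\xi=x-x_j$. As $\psi_0\in H^3$, the function $\psi_0/\xi$ is $H^2$ and does not vanish near $x_j$. Hence $V_\vt\psi_0$ is continuous and piecewise $H^2$, and its derivative jumps by $\pi\vt_ja_j$ at $x_j$. Also
\[
g(\psi_0)=a_j\xi\log\xi^2+(\psi_0-a_j\xi)\log\xi^2+\psi_0\log|\psi_0/\xi|^2,
\]
and the last two terms are $H^2$ near $x_j$. Thus
\begin{equation}\label{gX}
g(\psi_0)\in\Xc,\qquad\gamma_j(g(\psi_0))=0,
\end{equation}
and $\gamma_j(N_\vt)=\mu\pi\vt_ja_j$. Note that $N_\vt(x_j)=0$.

It remains to integrate \eqref{riemann}, with $G=\psi_0''-N_\vt$, over $\tau\in[0,t]$. We use $\sqrt i=(1+i)/\sqrt2$ and $\Im(\psi_0/a_j)=O(t^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{proof1}
Let $\mu>0$. We prove (i) under the weaker assumption that $\psi_0''\in\Xc$ and that all the $\beta_j$ vanish. This holds if $\psi_0\in H^4$.

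Let $\vt\in\{\pm1\}^n$ be such that $\vt_j=-\sgn\kappa_j$ whenever $\kappa_j\neq0$. There are $2^k$ such vectors. By \eqref{expansion} they are all admissible, and Proposition \ref{construct} provides one solution for each of them.

Conversely, let $\psi$ be a solution which is free of vacuum for $t>0$, of type $\vt\in(2\Z+1)^n$. By \eqref{close} and \eqref{expansion},
\[
\Im\frac{\psi(t,x)}{a_j}=\kappa_jt-\frac{\sqrt{2\pi}}3\mu\vt_jt^{3/2}+O(t^{8/5}),\qquad x\in L_j(t).
\]
This does not vanish for small $t$. By \eqref{sign}, $\vt_j=\pm1$, and $\vt_j=-\sgn\kappa_j$ if $\kappa_j\neq0$. So $\psi$ is one of the $2^k$ solutions above, and (i) is proved.

We turn to (ii). The function $\psi_*$ vanishes only at $x_1=\pi/2$ and $x_2=-\pi/2$, with $a_1=-1$, $a_2=1$ and $\kappa_1=\kappa_2=0$. We have $\psi_*''\in\Xc$ and $\gamma_j(\psi_*'')=12\mu(1+i)$. Since $\psi_*$ is a function of $\cos x$, its argument has no net variation between the zeros, so $m_\vt=(\vt_1+\vt_2)/2$.

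For the datum $\psi_*$, we find $\beta_j=0$ because $(1+i)^2$ is imaginary. So exactly four solutions leave the vacuum, and two of them have winding number $0$.

For negative times we consider the datum $\overline{\psi_*}$ and the coefficient $-\mu$. Now $\beta_j=24\mu a_j$, and the coefficient of $t^{3/2}$ in \eqref{expansion} is a positive multiple of $24a_j+\pi\vt_j$. Hence $\vt=(-a_1,-a_2)$ is admissible, and $m_\vt=0$. Proposition \ref{construct} and time reversal give a solution on $[-t_*,0]$, bounded in $H^2$, free of vacuum before time $0$ and equal to $\psi_*$ at time $0$. Its value at time $-t_*$ is the required datum. \qed

\section{Well-posedness across transversal zeros}

We now prove Theorem \ref{th2}. Let $\psi_0\in\Tc_s$ have zeros $x_1,\dots,x_n$; the case $n=0$ is classical. The argument does not use the sign of $\mu$, so by time reversal it is enough to construct the solutions for $t\geq0$.

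\subsection{Distance to the vacuum}
Let $\eps>0$ be small. We choose disjoint small intervals $I_j$ centered at $x_j$, and then a bounded $C^2$ neighborhood $\Vc$ of $\psi_0$, such that every $f\in\Vc$ satisfies
\[
|f|+|f'/a_j-1|+|f''-\psi_0''(x_j)|\leq\eps\ \text{ on }I_j,\qquad|f-\psi_0|\leq|\psi_0|/10\ \text{ elsewhere},
\]
and such that $\Re(f/a_j)$ has a zero $X_j(f)$ inside $I_j$. This zero is unique. We set
\[
Y_j(f)=\Im\frac{f(X_j(f))}{a_j}.
\]
The function $f$ is free of vacuum if and only if no $Y_j(f)$ vanishes. In that case $f/a_j$ meets the imaginary axis only once on $I_j$, so its argument varies there by at most $2\pi$. Hence $V[f]$ and the winding number are bounded, uniformly in $f$ and $\eps$.

For a classical solution which stays in $\Vc$, the equation gives $\|\partial_t\psi\|_\infty\lesssim1$. So $\dot X_j$ is bounded and, evaluating at $x=X_j$,
\[
\dot Y_j=\Im\frac{\partial_t\psi}{a_j}+\dot X_j\Im\frac{\partial_x\psi}{a_j}=\kappa_j+O\Big(\eps\log\frac1\eps\Big).
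\]
We fix $\eps$ so small that $\Vc\cap H^s\subset\Tc_s$ and
\begin{equation}\label{mono}
\tfrac12\leq\dot Y_j/\kappa_j\leq2 .
\end{equation}

\subsection{A regularity estimate which ignores the minimum of the density}
Fix $\sigma$ with $s-2<\sigma<\frac34$.

\begin{lemma}\label{reg}
There are $T_0,C>0$ with the following property. If a classical $H^s$ solution stays in $\Vc$ on $[t_1,t_2]$, with $t_2-t_1\leq T_0$, then for $|y|\leq1$,
\begin{equation}\label{envelope}
\sup_{t_1\leq t\leq t_2}\|\delta_y\partial_x^2\psi(t)\|\leq2\|\delta_y\partial_x^2\psi(t_1)\|+C|y|^\sigma .
\end{equation}
\end{lemma}

\begin{proof}
As in \eqref{dN}, the function $z=\partial_t\psi$ solves
\[
i\partial_tz+\partial_x^2z=q_1z+q_2\overline z+c(t)\psi .
\]
The coefficient $c(t)$ comes from the normalization of $V$, and $|c(t)|\lesssim\|z\|\lesssim1$. Let $\tilde d$ be the distance to the points $X_j(\psi(t))$. Since $|\psi|\gtrsim\tilde d$, both coefficients $q=q_1,q_2$ satisfy
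\[
|q|\lesssim1+|\log\tilde d|,\qquad|\partial_xq|\lesssim1/\tilde d .
\]
We use the first bound where $\tilde d\leq2|y|$ and the second elsewhere. This gives $\|q\|_{L^4}\lesssim1$ and $\|\delta_yq\|_{L^{4/3}}\lesssim|y|^{3/4}\log(2/|y|)\lesssim|y|^\sigma$. As $z$ is bounded,
\[
\|\delta_y(q_1z+q_2\overline z+c\psi)\|_{L^{4/3}}\lesssim\|\delta_yz\|+|y|^\sigma .
\]
Zygmund's inequality \cite{Zy} states that $\|e^{it\Delta}f\|_{L^4([0,2\pi]\times\T)}\lesssim\|f\|$. Its dual form is
\[
\Big\|\int_{t_1}^te^{i(t-t')\Delta}G(t')\,\dd t'\Big\|\lesssim\|G\|_{L^{4/3}([t_1,t]\times\T)},\qquad t-t_1\leq2\pi .
\]
Therefore
\[
\sup_t\|\delta_yz(t)\|\leq\|\delta_yz(t_1)\|+CT_0^{3/4}\Big(\sup_t\|\delta_yz(t)\|+|y|^\sigma\Big).
\]
For $T_0$ small we absorb the supremum on the right. We conclude with $\partial_x^2\psi=-iz+N(\psi)$ and \eqref{Nbound}.
\end{proof}

The norm $\|f\|_{H^s}^2$ is equivalent to $\|f\|^2+\int_{|y|\leq1}\|\delta_yf''\|^2|y|^{3-2s}\,\dd y$, and $|y|^{2\sigma+3-2s}$ is integrable. So \eqref{envelope} propagates $H^s$ bounds. It also propagates the uniform smallness of this integral near $y=0$, that is, relative compactness in $H^s$.

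\subsection{Proof of Theorem \ref{th2}}
We shall apply \eqref{envelope} on at most $n+1$ consecutive intervals. This gives a fixed bound in $H^s$ for data near $\psi_0$. Since $\|\partial_t\psi\|\lesssim1$, interpolation between $L^2$ and $H^s$ shows that, if $T\leq T_0$ and $\Uc$ are small, all the solutions below stay well inside $\Vc$ on $[0,T]$.

If $\psi(t_1)$ is free of vacuum, we follow the classical solution. By Lemma \ref{reg}, it exists until time $T$ or until some $Y_j$ tends to $0$. In the second case it has a limit in $H^s$, by compactness.

If $f=\psi(t_1)$ has zeros, we perturb it into
\[
f^\eta=f+i\eta\sum_j(\sgn\kappa_j)\,a_j\chi_j,\qquad\eta>0,
\]
where the $\chi_j$ are smooth real cutoffs with disjoint supports and $\chi_j=1$ on $I_j$. Then $Y_j(f^\eta)=Y_j(f)+\eta\sgn\kappa_j$, so $f^\eta$ is free of vacuum for small $\eta$. By \eqref{mono}, the $Y_j$ which vanished for $f$ move away from $0$, and the others need a time independent of $\eta$ to reach $0$. The classical solutions issued from $f^\eta$ thus exist on a fixed interval. They form a relatively compact family of continuous functions with values in $H^s$, by \eqref{envelope} and the bound on $\partial_t\psi$. Any limit as $\eta\to0$ is free of vacuum for $t>t_1$, by \eqref{mono}. So it is a solution with datum $f$, and it satisfies \eqref{mono} and \eqref{envelope}.

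Each $Y_j$ is strictly monotone, so at most $n$ times with vacuum are met. We obtain a solution in $C([0,T];\Tc_s)$. It is unique by Corollary \ref{unique} and classical uniqueness.

If a sequence of data converges in $H^s$, the solutions are relatively compact in $C([0,T];H^s)$. By \eqref{mono}, any limit is free of vacuum except at $n$ times at most, hence it is a solution. Continuity follows from uniqueness.

Finally, if $\Uc$ is small compared with $T$, then \eqref{mono} shows that each $Y_j$ vanishes exactly once in $[-T,T]$. The curve $\psi/a_j$ passes above the origin when $Y_j>0$ and below it when $Y_j<0$. As in \eqref{sign}, the winding number therefore changes by $-\sgn\kappa_j$. \qed

\section{The vacuum threshold}

In this section $\lambda\geq0$, $\mu>0$ and $\|\psi\|=1$. We write $r=|\psi|$ and $\rho=r^2$, and where $\psi\neq0$ we set $v=\Im(\partial_x\psi/\psi)$ and $w=v-b$. Then
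\begin{equation}\label{split}
\Ec(\psi)=\langle r_x^2+\lambda F(\rho)\rangle+K,\qquad K=\langle\rho w^2\rangle .
\end{equation}
In particular $\Ec\geq E_*$ whenever $\psi$ has a zero.

\subsection{The dark soliton}\label{secD}
A minimizer $\varphi$ of \eqref{Estar} exists by compactness. It also minimizes without the sign constraint, so it solves $-\varphi''+\lambda g(\varphi)=\omega\varphi$ for some $\omega$. By \eqref{glip} and Osgood's criterion, this ODE has the uniqueness property. Hence $\varphi>0$ on $(0,2\pi)$ and $a:=\varphi'(0)>0$. The first integral of the ODE gives $\varphi'(2\pi)=-a$, so $\varphi$ extends to an antiperiodic solution on $\R$.

The minimizer is unique. Indeed, if $\varphi_1\neq\varphi_2$ were two of them, then $\big(\frac12(\varphi_1^2+\varphi_2^2)\big)^{1/2}$ would have smaller energy, because $F$ is convex and $\varphi_1'\varphi_2-\varphi_1\varphi_2'$ is not identically zero.

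The function $D=e^{ix/2}\varphi$ satisfies
\begin{equation}\label{eqD}
D''=\lambda g(D)+iD'+(\tfrac14-\omega)D .
\end{equation}
This shows that \eqref{wave} is a solution and that $D\in H^3$. The only zero of $D$ is $0$, with $D'(0)=a$ and $D''(0)=ia$, so it is tangential. By \eqref{gX} and \eqref{eqD}, $D''\in\Xc$ and $\beta_1=0$. Finally $m_\vt=(1+\vt)/2$.

\subsection{Relaxation below the threshold}
For a smooth solution free of vacuum, \eqref{eq} gives $\dot b=\mu(m-b)$. With $\partial=\partial_t+2b\partial_x$, it then becomes
\begin{equation}\label{fluid}
\partial\rho+2\partial_x(\rho w)=0,\qquad\partial w+\partial_xH=-\mu w,\qquad H=w^2-\frac{r_{xx}}r+\lambda\log\rho .
\end{equation}
From \eqref{split} and \eqref{fluid},
\begin{equation}\label{diss}
\dot\Ec=-2\mu K .
\end{equation}

Let $p$ be the primitive of $\rho-1$ with zero average, and $G=\langle wp\rangle$. As $\langle\rho w\rangle=0$, we have $\partial p=-2\rho w$, so
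\[
\dot G=\langle(\rho-1)H\rangle-2K-\mu G .
\]
Moreover $-\langle(\rho-1)r_{xx}/r\rangle=\langle r_x^2+r_x^2/r^2\rangle$ and $(\rho-1)\log\rho\geq F(\rho)$. Hence
\begin{equation}\label{cross}
\dot G\geq\Ec-\langle w^2\rangle-2K-\mu G .
\end{equation}
By density and continuity of the classical flow, \eqref{diss} and \eqref{cross} hold in integrated form for classical $H^1$ solutions. If $\Ec$ is constant on an interval, then $K=G=0$ there, and \eqref{cross} gives $\Ec=0$. So \emph{a positive energy is strictly decreasing along classical solutions}.

We can now prove Theorem \ref{th3}(i). Let $\Ec(\psi_0)<E_*$. There is $c>0$ such that $\Ec(\psi)\leq\Ec(\psi_0)$ implies $\min r\geq c$. Otherwise a weak $H^1$ limit of moduli would have a zero and contradict \eqref{Estar}. Since $m=\langle v\rangle$ is constant, we also have $|b-m|\leq\|w\|\lesssim\Ec^{1/2}$. So $\psi$ is bounded in $H^1$, and the classical solution is global.

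Now $\langle w^2\rangle\lesssim K$, and $|G|\lesssim K^{1/2}\Ec^{1/2}$ by Poincar\'e's inequality. For $\eps$ small, $\Ec-\eps G$ is comparable to $\Ec$, and
\[
\frac{\dd}{\dd t}(\Ec-\eps G)\leq-2\mu K-\frac\eps2\Ec+C\eps K\leq-\frac\eps2\Ec .
\]
So $\Ec$ decays exponentially. Since $\|r-1\|_{H^1}+\|v-m\|\lesssim\Ec^{1/2}$, the solution relaxes to $e^{imx}$.

\subsection{Spontaneous decay}
We prove Theorem \ref{th3}(ii). By Sections \ref{proof1} and \ref{secD}, exactly two solutions issued from $D$ are free of vacuum for small $t>0$. Their winding numbers are $0$ and $1$. Their energy is continuous at $t=0$ and strictly decreasing afterwards, so it is less than $E_*$ for $t>0$. By (i) they are global and relax to $1$ and $e^{ix}$. Following \eqref{wave} up to time $t_0$, and then one of these two solutions, translated and rotated, we obtain $\psi^{t_0,m}$.

Conversely, let $\psi$ be a solution with $\psi(0)=D$ and $\Ec\leq E_*$. If $\psi$ is free of vacuum at some time, its energy is less than $E_*$ just afterwards, and it remains free of vacuum by (i). So the times with vacuum form a closed interval $J$, equal to $[0,t_0]$ or to $[0,\infty)$. It is enough to show that $\psi$ equals \eqref{wave} on $J$.

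For $t\in J$, \eqref{split} and the uniqueness of $\varphi$ give
\[
\psi(t,x)=e^{i\theta}e^{ib(x-X)}\varphi(x-X),\qquad X<x<X+2\pi,
\]
where $\theta$, $b$ and $X$ are continuous functions of $t$. The right-hand side is a $C^1$ function of $(\theta,b,X)$ with values in $L^2(\T)$, and its differential is injective. As $\psi$ is locally Lipschitz in time with values in $H^{-1}$, the three parameters are locally Lipschitz. So $\partial_t\psi(t)\in L^2$, and $\psi(t)\in H^2$ by \eqref{eq}, for almost every $t\in J$. The continuity of $\partial_x\psi$ at $X$ requires $e^{2\pi ib}=-1$, hence $b\equiv\frac12$.

Thus $\psi=e^{i\theta}D(\cdot-X)$. Inserting this in \eqref{eq} and using \eqref{eqD}, we get
\[
\tfrac14-\omega-\dot\theta+i(1-\dot X)\Big(\frac{\varphi'}{\varphi}+\frac i2\Big)=\mu V .
\]
The imaginary part gives $\dot X=1$. Then $V$ does not depend on $x$, so $V=0$ by \eqref{phase}, and $\dot\theta=\frac14-\omega$. This is \eqref{wave}.

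\subsection{An open set of phase slips}
We finally prove Theorem \ref{th3}(iii). For $\delta>0$ small, let $f_\delta$ be the function $D+\delta(\cos x-1)$ divided by its $L^2$ norm. Its only zero is $0$, with $\kappa_1=-\delta/a<0$ and $\beta_1=0$, so $f_\delta\in\Tc_s$. For $\vt=1$, the first two terms of \eqref{expansion} are both negative. Hence \eqref{adm} holds uniformly in $\delta$.

By Proposition \ref{construct}, the solution $\psi$ issued from $f_\delta$ exists on an interval $[0,T]$ independent of $\delta$. For $0<t\leq T$ it has winding number $1$ and satisfies $|\psi|\gtrsim t^{3/2}$, uniformly in $\delta$. Its argument changes by at least $\pi/2$ across $L_1(t)$, while $b$ is bounded. So $\int_\T|w|\,\dd x\geq1$ if $T$ is small, and $K\gtrsim t^3$. By \eqref{diss},
\[
\Ec(\psi(T))\leq\Ec(f_\delta)-cT^4,
\]
with $c>0$ independent of $\delta$. Since $\Ec(f_\delta)\to E_*$, we can fix $\delta$ such that $\Ec(\psi(T))<E_*$ and $\Ec(f_\delta)<E_*+\eps$.

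By Theorem \ref{th2}, $\psi$ extends to $[-\tau,0]$ for a small $\tau>0$. The state $\psi(-\tau)$ is free of vacuum, has winding number $0$, and has energy less than $E_*+\eps$. Theorem \ref{th2} and the classical theory show that the flow over the time $\tau+T$ is continuous in $H^s$ near $\psi(-\tau)$. So all data close to $\psi(-\tau)$ generate a unique solution which has exactly one zero during this time, and which ends with winding number $1$ and energy less than $E_*$. We conclude by (i). \qed

\end{document}
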